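\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\LL}{\mathbf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\title{Orthogonal polynomials, Laplace--Beltrami operators\\ and reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
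We determine, in every dimension and for every weighted degree, the bounded domains $\Omega\subset\R^d$ and cometrics $g$ whose Laplace--Beltrami operator is diagonalized by orthogonal polynomials. Up to polynomial changes of coordinates, they are the chambers of reflection groups in products of round spheres and a Euclidean space. This covers all solutions of the problem of Bakry, Orevkov and Zani whose boundary has maximal degree, and it answers questions of Soukhanov. For the usual degree and $d\ge2$, we deduce that up to affine transformations there are two domains with an irreducible boundary of degree $2d$, and a third one when $d=3$. We also show that the density of every bounded solution of that problem is a product of powers of the factors of the boundary equation.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Content of the paper}

Which bounded domains $\Omega\subset\R^d$ carry a symmetric diffusion operator whose eigenvectors are orthogonal polynomials? For $d=1$ one finds the interval and the Jacobi operators. For $d=2$ and the usual degree, Bakry, Orevkov and Zani \cite[Thm.~3.1]{BOZ} found eleven types of domains. Orevkov extended this classification to weighted degrees \cite{O1}, and treated in dimension $3$ the domains whose boundary contains a piece of a tangent developable \cite{O2}. These works rest on Pl\"ucker formulas, which tie them to low dimensions. Further examples are constructed in \cite{BB,Xu}.

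On ten of the eleven plane domains, the exception being the nodal cubic, one of the admissible operators is a Laplace--Beltrami operator. Inspection of the list shows that it always comes from a reflection group of the sphere or of the plane, and the question of higher dimensions is raised in \cite[\S4.1]{BOZ}. The closest earlier results are due to Soukhanov, and they assume that the boundary has the maximal possible degree. He proved that the metric is then a product of Einstein metrics for the usual degree \cite{S1}, and that it is locally homogeneous for any weights \cite{S2}. He also identified the models of constant positive curvature with spherical chambers. He asked whether the curvature is always non-negative, and whether there is in dimension $4$ a model which is not a product of metrics of constant curvature \cite[\S5]{S1}.

We classify the Laplace--Beltrami solutions in all dimensions and for all weights, with no assumption on the degree of the boundary. Each of them is the quotient of a product of round spheres and a Euclidean space by a reflection group, and the coordinates are free generators of the algebra of invariants (Theorem~\ref{main}). Hence the answer to Soukhanov's first question is yes, and the answer to the second is no, in every dimension (Corollary~\ref{maxdeg}).

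Two other results accompany this one. Theorem~\ref{measure} gives the density of an arbitrary bounded solution; its form had been observed on the known examples in \cite[Remark~2.16]{BOZ}. Theorem~\ref{irred} extends to all dimensions the fact, proved in \cite[\S3.2]{BOZ}, that the swallow tail and the deltoid are the only irreducible quartic boundaries.

We do not obtain a list of all bounded solutions. Those for which $\det g$ is not the reduced equation of the boundary, such as the nodal cubic, remain unclassified for $d\ge3$. Also, outside Theorem~\ref{irred}, we do not list the systems of generators which are compatible with prescribed weights.

\subsection{The general problem}

Fix positive weights $w_1,\dots,w_d$, and let $\deg$ be the weighted degree with $\deg x_i=w_i$. Throughout, $\Omega$ is a bounded connected open set equal to the interior of its closure, $g=(g^{ij})$ is a smooth positive definite cometric on $\Omega$, and $\rho$ is a smooth positive integrable density. Following \cite{BOZ,O1}, we say that $(\Omega,g,\rho)$ solves the \emph{DOP problem} if
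\[
 \LL f=\frac1\rho\sum_{ij}\partial_i\big(g^{ij}\rho\,\partial_jf\big)
\]
preserves the space of polynomials of degree $\le n$ for every $n$, and is symmetric on it for the measure $\rho\,dx$. We write $\Delta=\det g$ and $\Gamma(f_1,f_2)=\sum g^{ij}\partial_if_1\partial_jf_2$. Gradients and Hessians refer to the Riemannian metric $g^{-1}$. The Laplace--Beltrami operator corresponds to $\rho=\Delta^{-1/2}$.

Section~\ref{general} deals with arbitrary bounded solutions. Section~\ref{LB} contains the classification of the Laplace--Beltrami solutions, and Section~\ref{usual} its application to the usual degree.

\section{Bounded solutions in arbitrary dimension}\label{general}

\subsection{General setting}

We recall from \cite[Thm.~2.21]{BOZ} and \cite[\S2]{O1} the algebraic form of the problem. If $(\Omega,g,\rho)$ is a solution, then $\partial\Omega$ has a reduced equation $\hat\Delta=\Delta_1\cdots\Delta_r$, which divides $\Delta$. Each $\Delta_k$ is positive on $\Omega$, is irreducible over $\C$, and vanishes on a smooth open piece of $\partial\Omega$. The $g^{ij}$ are polynomials of degree $\le w_i+w_j$. The vector fields $\nabla\log\rho$ and $S_k=\nabla\log\Delta_k$ are \emph{triangular}, by which we mean that their $i$-th component is a polynomial of degree $\le w_i$. Conversely, for such $\Omega$ and $g$, every integrable density $\prod\Delta_k^{a_k}$ gives a solution.

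These conditions impose finitely many homogeneous linear inequalities with integer coefficients on the weights. We may therefore assume that the weights are integers.

\begin{lemma}\label{centre}
Let $x_0$ be a maximum point of $\hat\Delta$ in $\Omega$. The Hessian of $\log\hat\Delta$ at $x_0$ is non-degenerate, and every trajectory of $S=\nabla\log\hat\Delta$ in $\C^d$ converges to $x_0$. The domain $\Omega$ is simply connected.
\end{lemma}

\begin{proof}
Take $x_0=0$, and collect the coordinates of weight $a$ in a vector $x^{(a)}$. The corresponding part of $S$ is $A_ax^{(a)}+p_a$, where $A_a$ is a constant matrix, and $p_a$ depends only on coordinates of smaller weight and vanishes at $0$.

Suppose that some $A_a$ is singular, and take the largest such $a$. Set the coordinates of smaller weight to zero, let $x^{(a)}$ run over a line in $\ker A_a$, and solve $S=0$ for the remaining coordinates. This gives an unbounded real curve of zeros of $S$ through $0$. As long as the curve stays in $\Omega$, the function $\hat\Delta$ is constant on it. So it never reaches $\partial\Omega$, which is absurd.

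Thus $DS(0)=g\cdot\Hess\log\hat\Delta$ is invertible, and its eigenvalues are negative. They are the eigenvalues of the $A_a$, so convergence follows by induction on the weight. The forward flow preserves $\Omega$, because it increases $\hat\Delta$ there, and it contracts every loop.
\end{proof}

\subsection{The form of the measure}

\begin{theorem}\label{measure}
For every bounded solution of the DOP problem, $\rho=C\,\Delta_1^{a_1}\cdots\Delta_r^{a_r}$ with real constants $C,a_1,\dots,a_r$.
\end{theorem}

\begin{proof}
For $j\ne k$, the polynomial $S_j\Delta_k=\Gamma(\Delta_j,\Delta_k)/\Delta_j$ is divisible by $\Delta_k$. By Lemma~\ref{centre}, the field $S=\sum S_j$ is not tangent to $\{\Delta_k=0\}$. Hence $\Delta_k$ does not divide $S_k\Delta_k$.

The form $d\log\rho$ is closed and rational. Near a general point of $\{\Delta_k=0\}$ we can therefore write $\log\rho=a_k\log\Delta_k+m$, with $a_k$ a real constant and $m$ meromorphic. If $m$ had a pole, so would the polynomial $\Gamma(\Delta_k,\log\rho)=\Delta_k\,S_k\log\rho$. So $m$ is holomorphic.

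Put $H=\log\rho-\sum a_k\log\Delta_k$. The field $\nabla H$ is triangular. It is tangent to each $\{\Delta_k=0\}$, since $\Gamma(H,\Delta_k)=\Delta_kS_kH$. Its flow thus preserves $\Omega$ for all real times. Its trajectories in $\Omega$ are bounded exponential polynomials, hence recurrent. As $H$ increases strictly along non-constant trajectories, $\nabla H=0$.
\end{proof}

\section{The Laplace--Beltrami solutions}\label{LB}

Consider a Riemannian product of dimension $d$ and a group acting on it,
\[
 M=\R^{n_0}\times\bS^{n_1}\times\dots\times\bS^{n_m},\qquad W=G_0\times G_1\times\dots\times G_m .
\]
Here $n_0,m\ge0$, and the spheres have dimension at least $2$ and arbitrary radii. The group $G_0$ is a cocompact discrete reflection group of $\R^{n_0}$, and each $G_j\subset O(n_j+1)$, $j\ge1$, is a non-trivial finite reflection group. The finite sums of $W$-invariant Laplace eigenfunctions form a polynomial algebra in $d$ variables \cite[Ch.~V, \S5 and Ch.~VI, \S3]{Bo}. Any system of free generators maps an open chamber diffeomorphically onto a bounded domain $\Omega$, and carries the cometric of $M$ to a polynomial cometric $g$. We call $(\Omega,g)$ a \emph{Coxeter model}.

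\begin{theorem}\label{main}
For any dimension and any weights, the following are equivalent.
\begin{enumerate}
\item[(i)] $(\Omega,g,\Delta^{-1/2})$ solves the DOP problem.
\item[(ii)] $(\Omega,g,\rho)$ solves the DOP problem for some $\rho$, and $\Delta/\hat\Delta$ is constant.
\end{enumerate}
If they hold, $(\Omega,g)$ is a Coxeter model. Conversely, every pair $(M,W)$ as above gives a solution of (i), for suitable generators and weights.
\end{theorem}

Since $\hat\Delta$ divides $\Delta$ and $\deg\Delta\le2\sum w_i$, we obtain the following.

\begin{corollary}\label{maxdeg}
Every bounded solution with $\deg\hat\Delta=2\sum w_i$ is a Coxeter model. In particular, its metric is a product of metrics of constant non-negative curvature.
\end{corollary}

The converse part of the theorem is classical; compare \cite{BB} and \cite[\S6]{O2}. On a sphere, complete the squared norm to a system of basic invariants and take the other members, weighted by their degrees. On an irreducible Euclidean factor, take the real and imaginary parts of the orbit sums of the fundamental weights $\omega_j$, weighted by the pairing of $\omega_j$ with the sum of the positive coroots. The polynomials of degree $\le n$ are then spanned by spherical harmonics, respectively by orbit sums.

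If (i) holds, Theorem~\ref{measure} gives $\Delta=C\prod\Delta_k^{m_k}$, and integrability forces $m_k=1$. This is (ii).

From now on we assume (ii) and $d\ge2$; for $d=1$ one gets the Chebyshev operator. We let $\LL$ be the Laplace--Beltrami operator. It has polynomial coefficients and does not raise degrees. We first show that $\overline\Omega$ is a compact Riemannian orbifold, which gives (i). We then prove that the hypersurfaces parallel to a mirror have constant mean curvature, compute this curvature, and deduce the splitting. Two remarks are used throughout. The first one, and the idea of combining it with degree estimates, come from \cite{S1}.

\medskip\noindent{\bf (F1) The fold.}
Near a smooth point of $\{\Delta=0\}\subset\C^d$, take a local equation $\eta$ as a coordinate. The field $\nabla\eta$ is divisible by $\eta$. As $\Delta$ has a simple zero, $\Gamma(\eta,\eta)=p\eta$ with $p\neq0$. After the substitution $\eta=\zeta^2$, the metric is holomorphic and non-degenerate, and $\zeta\mapsto-\zeta$ is an isometry. In particular $\LL\eta=p/2$ on $\{\eta=0\}$. Every complete contraction of covariant derivatives of polynomials and of the curvature tensor $R$ is therefore a rational function without poles, that is, a polynomial.

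\medskip\noindent{\bf (F2) Infinity.}
The charts $x_1=\varepsilon^{-w_1}$, $x_i=\xi_i\varepsilon^{-w_i}$ $(i\ge2)$, and their analogues for the other indices, cover the divisor at infinity of the weighted projective space. In them, $\LL$ is \emph{logarithmic}: it is a polynomial in $\varepsilon\partial_\varepsilon$ and the $\partial_{\xi_i}$ with holomorphic coefficients. This survives a substitution $\varepsilon=\tau^e$.

Consider an irreducible variety which is finite over a subvariety of $\C^d$. We say that a rational function $f$ on it has degree $\le n$ if $\varepsilon^nf$ is bounded at the general point of each divisor at infinity of the normalized closure. On the normalization, the regular functions of degree $\le n$ form a finite-dimensional space, equal to $\C$ if $n=0$. On a finite cover of $\C^d$, for any rational $u\ne0$, the operators $\LL$ and $\nabla\log u$ do not raise degrees, and $\LL\log u$ has degree $\le0$.

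\subsection{The orbifold structure}

\begin{proposition}\label{orbifold}
A neighbourhood of any point $z$ of $\overline\Omega$ is the quotient of an analytic Riemannian chart by a finite reflection group $W_z$. The quotient map is given by basic invariants of $W_z$, followed by an analytic diffeomorphism.
\end{proposition}

\begin{proof}
{\it Step 1: a formal chart.}
Let $z_n\in\Omega$ tend to $z$. By (F1), the functions $|\nabla^jR|$ and $|\nabla^jx_i|$ are bounded on $\Omega$. Along a subsequence, the Taylor series of the metric and of the $x_i$ in normal coordinates $v$ at $z_n$ converge coefficientwise. We get a formal metric and a homomorphism $f\mapsto\tilde f$ from $\R[x]$ to $\R[[v]]$ which commutes with the Laplacians.

{\it Step 2: it is injective.}
Let $\phi=\sqrt\Delta$. The functions $|\nabla^j\phi|^2$ are polynomials, again by (F1), and finitely many of them generate the same ideal as all of them. Hence $|\nabla^j\phi|\le C_j\sum_{i\le m}|\nabla^i\phi|$ on $\Omega$, for a fixed $m$. After normalization, a subsequence of the Taylor series of $\phi$ at $z_n$ thus has a non-zero limit. The identity $2\Gamma(f,\phi)=\phi\,Sf$ now shows that the kernel $\mathfrak p$ of $f\mapsto\tilde f$ is stable under $S$.

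The prime ideal $\mathfrak p$ is also stable under the fields $\nabla x_i$, hence under $\Delta\partial_i$. If $\mathfrak p\ne0$, it is not stable under all the $\partial_i$, so $\Delta\in\mathfrak p$. But the zero set of $\mathfrak p$ contains $z$ and is $S$-invariant, so it contains $x_0$ by Lemma~\ref{centre}. Hence $\mathfrak p=0$.

{\it Step 3: it is finite.}
Let $B\subset\R[v]$ be the graded algebra of the lowest order terms of the $\tilde f$. The Jacobian $J$ of $\tilde x$ is non-zero, since $J^2$ is $\tilde\Delta$ times a unit. By Cramer's rule, passing from $f$ to $\partial_if$ lowers $\ord\tilde f$ by at most $C=1+\ord J$. So $\ord\tilde f>Cn$ forces the $n$-jet of $f$ at $z$ to vanish, and $\dim B_{\le Cn}\ge\binom{n+d}d$.

The algebra $B$ is stable under the flat Laplacian, and we use an argument of Mendes and Radeschi \cite{MR}. Iterating the square field construction shows that $\langle\nabla^jb,\nabla^jb'\rangle\in B$ for $b,b'\in B$. Hence $b(\partial)B\subset B$. Since $b(\partial)$ is adjoint to multiplication by $b$ for the Fischer product, the orthogonal projection $\R[v]\to B$ is $B$-linear. So $B$ is a finitely generated direct summand of $\R[v]$, of dimension $d$ by the estimate above.

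The non-zero local cohomology module $H^d_{B_+}(B)$ therefore embeds in $H^d_{B_+}(\R[v])$. By the Hartshorne--Lichtenbaum theorem \cite{Ha}, the latter vanishes unless $B_+$ generates an ideal of finite codimension. It follows that $\C[[v]]$ is finite over $\C[[x-z]]$.

{\it Step 4: the group.}
The relation between $J^2$ and $\tilde\Delta$ shows that this extension is unramified outside $\{\Delta=0\}$. It also shows that every ramification index $e$ over this hypersurface satisfies $2(e-1)=e$, so $e=2$. The Galois closure is thus unramified in codimension one over $\C[[v]]$. By purity of the branch locus it equals $\C[[v]]$.

The Galois group $W_z$ preserves the metric, so it is a subgroup of $O(d,\C)$ in normal coordinates. It is stable under conjugation. For $\gamma\in W_z$, the matrix $\bar\gamma^{-1}\gamma=\gamma^*\gamma$ is positive and of finite order, so $\gamma$ is real. The ring of invariants is regular, so $W_z$ is generated by reflections.

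{\it Step 5: convergence.}
We have $\tilde x=\Phi\circ I$, where $I$ is a system of basic invariants, $\Phi$ is a real formal diffeomorphism, and $\Delta\circ\Phi$ is a unit times the discriminant of $W_z$. By Artin's approximation theorem \cite{Ar}, a convergent $\Phi$ with an arbitrarily long common jet has the same property. Put $\pi=\Phi\circ I$. By (F1), $\pi^*g$ is holomorphic outside a set of codimension two, hence near $0$. It is the standard form at $0$ if the common jet is long enough.

A real point near $z$ with $\Delta\neq0$ has the form $\pi(v)$, where $\bar v=\gamma v$ for an involution $\gamma\in W_z$. Its real tangent vectors correspond to the $\xi$ with $\bar\xi=\gamma\xi$. So $g$ is positive definite there exactly when $\gamma=1$. Hence, near $z$, the domain $\Omega$ is the image of an open chamber.
\end{proof}

Thus $\overline\Omega$ is a compact analytic Riemannian orbifold $\cO$. Its volume is finite, which proves (i). Polynomials are smooth on $\cO$ and dense in $L^2$, so \emph{every eigenfunction on $\cO$ is a polynomial}. Let $M$ be the universal orbifold cover of $\cO$, with deck group $W$. Since $\Omega$ is simply connected, $W$ is generated by reflections.

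\subsection{Hypersurfaces parallel to a mirror}

Let $\hat F$ be a connected component of the compact orbifold of unit vectors normal to the local mirrors of $\cO$. Its projection to $\partial\Omega$ is injective outside a null set, and lands in one hypersurface $F=\{\Delta_k=0\}\subset\C^d$. For $y\in\hat F$, let $t\mapsto X_t(y)$ be the geodesic with initial vector $y$. We also view $X_t$ as a map to $\R^d$, and then it is even in $t$. The pull-back of the metric is $dt^2+g_t$. We write $dy$ for the volume element of $g_0$.

\begin{proposition}\label{iso}
(a) The volume element of $g_t$ is $\vartheta(t)\,dy$, with $\vartheta$ independent of $y$.

(b) There is a finite-dimensional space $E$ of real rational functions on $F$, analytic on $\hat F$, such that $X_t\in E^d$ for all $t\in\R$.
\end{proposition}

\begin{proof}
Expand $\LL t=\sum h_j(y)t^{2j+1}$ and $x_i\circ X_t=\sum x_{ij}(y)t^{2j}$. The coefficients are rational functions on $F$. We show that they are integral over $\C[F]$, and that $\deg h_j\le0$ and $\deg x_{ij}\le w_i$. Then (F2) gives both statements for small $t$, and analyticity gives them for all $t$.

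{\it Integrality.}
At a general point of $F$, use the fold and an orthonormal frame adapted to the normal reflection $s$. The tensors $\nabla^lR$ and $\nabla^lx_i$, up to a given order, form a point of a representation $U$ of $G=O(d,\C)$. This point is fixed by $H=\{1,s\}$. Our coefficients are universal polynomials on $U^H$, invariant under $N_G(H)=O(d-1)\times O(1)$. Luna's theorem \cite{Lu} says that $\C[U^H]^{N_G(H)}$ is integral over $\C[U]^G$ whenever $H\subset G$ are reductive. The elements of $\C[U]^G$ are complete contractions, and these give polynomials in $x$ by (F1).

{\it Degrees.}
Consider a general point of a divisor at infinity of the normalization of $F$. After renumbering, the corresponding branch is $\varepsilon=\tau^e$, $\xi_d=\psi(\tau,\xi')$, where $\xi'=(\xi_2,\dots,\xi_{d-1})$ and $\psi$ is holomorphic. Use the coordinates $\tau$, $\xi'$ and $\eta=\xi_d-\psi$. Then $\nabla\eta=\eta Y$, where $Y$ is a holomorphic logarithmic field. By (F1),
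\[
 Y\eta=p+O(\eta),\qquad \LL\eta=p/2+O(\eta),
\]
where $p(\tau,\xi')$ is $\tau^m$ times a unit for some $m\ge0$. Put $\sigma=\eta/\tau^m$. For a function $f$ among $\log\tau$ and the $\xi'$, we have
\begin{align*}
 \Gamma(\sigma,f)&=\sigma\big(Yf-m\Gamma(\log\tau,f)\big),\\
 \Gamma(\sigma,\sigma)&=\sigma\tau^{-m}Y\eta+\sigma^2\big(m^2\Gamma(\log\tau,\log\tau)-2mY\log\tau\big),\\
 \LL\sigma&=\tau^{-m}\LL\eta+\sigma\big(\tau^m\LL\tau^{-m}-2mY\log\tau\big).
\end{align*}
All these are holomorphic in $(\tau,\xi',\sigma)$. With $\sigma=\zeta^2$, they show that $\LL$ is logarithmic in $(\tau,\xi',\zeta)$ and that $\Gamma(\zeta,\zeta)$ is a unit.

The geodesic equations in the coordinates $(\log\tau,\xi',\zeta)$, and the unit conormal of $\{\zeta=0\}$, are therefore holomorphic up to $\tau=0$. So is the normal exponential map. It is locally invertible and multiplies $\tau$ by a unit. Hence $h_j$ and $\varepsilon^{w_i}x_{ij}$ are holomorphic at $\tau=0$.
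\end{proof}

Let $t_0\in(0,\infty]$ be the first positive zero of $\vartheta$. For $|t|<t_0$,
\begin{equation}\label{radial}
 \LL=D+L_t,\qquad D=\partial_t^2+h(t)\partial_t,\qquad h=\vartheta'/\vartheta ,
\end{equation}
where $L_t$ is the Laplacian of $g_t$. All the $L_t$ are symmetric for $dy$. The next lemma adapts the usual focal analysis of isoparametric functions; compare \cite{Wa}.

\begin{lemma}\label{global}
$M$ is a manifold. The signed distance to a local mirror of a reflection $s\in W$ extends to a continuous function $t=t_s$ on $M$, with $|t|\le t_0$ and $t\circ s=-t$. The hypersurface $F_s=\{t=0\}$ is connected, and the normal geodesics identify $\{|t|<t_0\}$ with $(-t_0,t_0)\times F_s$. If $t_0$ is finite and is a zero of order $k$ of $\vartheta$, then $\{t=\pm t_0\}$ are submanifolds of codimension $k+1$, and $t_0\mp t$ is the distance to them.
\end{lemma}

\begin{proof}
If $t_0=\infty$, then $X:\R\times\hat F\to\cO$ is a local isometry from a complete orbifold. It is thus a covering, and $t$ lifts to $M$.

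Let $t_0<\infty$. By the theory of Jacobi fields, $dX_{t_0}$ has a kernel of dimension $k$ at every point. In charts, $X_{t_0}$ is therefore a submersion onto a local submanifold $N$ of codimension $k+1$. The final velocity maps $\hat F$ locally diffeomorphically to the unit normal bundle of $N$. So the function $\sin(\pi t/2t_0)$ continues analytically across $N$, as $\cos(\pi\operatorname{dist}_N/2t_0)$.

In a normal sphere of $N$, consider the directions from which this germ is reached by geodesics of our family. They form an open set, which is also closed because $\hat F$ is compact. As $k\ge1$, it is the whole sphere. Consequently the germs obtained for $|t|\le t_0$ form a compact open subset of the space of analytic germs over $\cO$. This subset is a covering of $\cO$, and $t$ again lifts to $M$.

In both cases $\{|t|<t_0\}$ is connected, since its complement has codimension at least two, and the product description follows. Finally, a local group of $M$ lies in some $W_z$ and preserves the signed distances to all the mirrors of $W_z$. So it is trivial.
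\end{proof}

\subsection{The radial operator}

For a polynomial $f$, put $\bar f(t)=\int_{\hat F}f\circ X_t\,dy$. If $\LL f=-\lambda f$, then $\bar f$ is even and $D\bar f=-\lambda\bar f$.

\begin{lemma}\label{algebraic}
The functions $\bar f\circ t$ are algebraic over $\C(x)$. The $\bar f$ generate a finitely generated field of transcendence degree at most one.
\end{lemma}

\begin{proof}
Let $Z$ be the Zariski closure of the curve $t\mapsto X_t$ in $E^d\otimes\C$. It is irreducible, and $\bar f$ is the restriction of the polynomial $m_f(X)=\int f\circ X\,dy$.

Choose $t_1\in(0,t_0)$ with three properties, which hold almost everywhere. The map $X_{t_1}$ is a smooth point of $Z$. It is transversal to all the intersections of mirrors. For no eigenvalue $\lambda$ of $\cO$ does a non-zero odd solution of $Db=-\lambda b$ vanish at $t_1$.

Take a real arc in $Z$ through $X_{t_1}$. Write its variation field as $\psi\,\partial_t+Y$, with $Y$ tangent to $\hat F$. At general points $y$, the maps of this arc have the two following properties, because these are algebraic conditions satisfied by all the $X_t$:
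\begin{enumerate}
\item[(1)] the induced volume element is a constant multiple of $dy$;
\item[(2)] the mean curvature of the parallel hypersurfaces, expanded in powers of the distance, has coefficients independent of $y$.
\end{enumerate}
By (1), $h(t_1)\psi+\Div Y$ is a constant $c$. A priori, the variation field may have simple poles where $X_{t_1}$ crosses a mirror, with residue normal to that mirror. By transversality, $\Div Y$ would then have a double pole. So $\psi$ and $Y$ are analytic on $\hat F$.

The normal component of a variation is transported unchanged to the parallel hypersurfaces. The first variation of their mean curvature is $-L_t\psi+h'(t)\psi$. Hence (2) shows that the mean zero part $\psi_0$ of $\psi$ satisfies
\begin{equation}\label{jacobi}
 L_t\psi_0=h'(t)\psi_0\qquad(|t|<t_0).
\end{equation}

Suppose that $\psi_0\ne0$. Then $h'<0$, so $\vartheta\to0$ as $t\to t_0$, even if $t_0=\infty$. Since polynomials are dense in $C(\partial\Omega)$, there is an eigenfunction $f$, with $\LL f=-\lambda f$ and $\lambda\ne0$, such that $\chi(t)=\int\psi_0\,f\circ X_t\,dy$ does not vanish at $0$. By \eqref{radial} and \eqref{jacobi}, the odd function $b=\chi'+h\chi$ satisfies $b'=-\lambda\chi$. So it is a non-zero solution of $Db=-\lambda b$. With $a=\bar f$, the Wronskian
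\[
 \vartheta\,(ab'-a'b)=\vartheta\,(a''\chi-a'\chi')
\]
is constant. The last bracket is bounded because $\cO$ is compact, so the constant is zero, and $a\equiv0$. Thus $m_f$ vanishes on $Z$. Differentiating along the arc, we get at $t=t_1$
\[
 0=\int(\psi\,\partial_tf+Yf)\,dy=\int\psi\,(\partial_tf+hf)\,dy-c\,a=b(t_1).
\]
This contradicts the choice of $t_1$.

So $\psi$ is constant. Then $\Div Y$ is constant, hence zero, and the variation of any $m_f$ is $\psi\,\bar f'(t_1)$. If the variation field is tangent to the hypersurface at one point, then $\psi=0$. Therefore $dm_f$ vanishes on the kernel of the differential of the evaluation map $Z\times F\dashrightarrow\C^d$, at a Zariski dense set of points. This proves that $m_f$ is algebraic over $\C(x)$.

The field generated by the $m_f$ lies in $\C(Z)$, so it is finitely generated. Any two of its elements give functionally dependent algebraic functions of $x$, so they are algebraically dependent.
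\end{proof}

We shall use Bol's bound on the rank of a web \cite{PP}. If the holomorphic germs $z_1,\dots,z_n$ have pairwise non-proportional differentials, then the relations $\sum q_j(z_j)=0$ form a space whose dimension is bounded in terms of $n$.

\begin{proposition}\label{tan}
Either $h=0$, or $h=-k\sqrt K\tan(\sqrt K\,t)$ with $K>0$ and an integer $k\ge1$. The $W$-orbit of $dt$ is finite.
\end{proposition}

\begin{proof}
{\it Step 1: a trace.}
Let $\Lambda$ be the set of the eigenvalues $\lambda$ for which some eigenfunction has $\bar f\ne0$, and let $\psi_\lambda$ be this $\bar f$, normalized by $\psi_\lambda(0)=1$. The set $\Lambda$ is infinite; otherwise the measure $dy$ on $\partial\Omega$ would have a polynomial density on $\cO$. Each $\psi_\lambda\circ t$ is a bounded eigenfunction outside a submanifold of codimension at least two. So it is analytic on $M$.

Let $\cK$ be the field generated by the $\psi_\lambda$. By Lemma~\ref{algebraic}, the maps $q\mapsto q\circ t\circ\gamma$, $\gamma\in W$, form a finite set $\iota_1,\dots,\iota_n$ of embeddings of $\cK$. They define distinct foliations. Indeed, if $t\circ\gamma=\pm t+a$, then $\gamma$ induces a diffeomorphism of $\hat F$ which multiplies $dy$ by a constant, hence preserves it. So $\bar f(\pm t+a)=\bar f(t)$, and $\gamma$ gives the same embedding as the identity. The finiteness of the set of foliations proves the last assertion of the proposition.

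The sum $\sum_j\iota_j\psi_\lambda$ is an eigenfunction on $\cO$, hence a polynomial. For an automorphism $\sigma$ of a Galois closure over $\C(x)$, we thus have $\sum\sigma\iota_j\psi_\lambda=\sum\iota_j\psi_\lambda$. Group the terms according to their foliations. By Bol's bound, the contribution of each foliation stays in a fixed finite-dimensional space. It is an eigenfunction with eigenvalue $\lambda$, so it vanishes for large $\lambda$. We discard finitely many elements of $\Lambda$ and shrink $\cK$ accordingly. Then the Galois group permutes the $\iota_j$.

So $\Tr=\sum\iota_j$ maps $\cK$ to $\C(x)$. Its kernel has finite dimension, by Bol's bound again. Take a non-constant $\psi_\lambda$ as a coordinate $z$, and write $D=\alpha\partial_z^2+\beta\partial_z$. The eigenvalue equations show that $\alpha,\beta\in\cK$. Hence $D$ acts on $\cK$, and $\Tr\circ D=\LL\circ\Tr$.

{\it Step 2: a point at infinity.}
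Let $C$ be the smooth projective curve with function field $\cK$. In a local parameter $\zeta$ at a point of $C$, write
\begin{equation}\label{indicial}
 D\zeta^m=p(m)\zeta^{m-r}+\text{higher order terms},
\end{equation}
where $p$ is a non-zero polynomial of degree $\le2$ with $p(0)=0$. If $r\ge1$, the order of any eigenfunction at this point is a root of $p$. The $\psi_\lambda$ are linearly independent, and their poles lie among the finitely many singular points of $D$. So their pole orders are unbounded at some point $c$, and there $r\le0$.

Let $\cR\subset\cK$ be the ring of the functions with no pole outside $c$. For non-zero $q\in\cR$, the function $D\log q$ is regular at $c$. Moreover, $q$ is integral over $\C[\psi_\lambda]$ when $\psi_\lambda$ has a pole at $c$. So $q\circ t$ is bounded and analytic on $M$.

{\it Step 3: $\Tr\cR\subset\C[x]$.}
Let $q\in\cR$, and let $a$ be the least common denominator of the coefficients of $\prod_j(T-\iota_jq)\in\C(x)[T]$. These coefficients are holomorphic near $\overline\Omega$, so $a$ does not vanish there. Near a general point of $\{a=0\}$, the product of $a$ and of those branches $\iota_jq$ which have a pole is a holomorphic unit. For these branches, $\LL\log\iota_jq=\iota_j(D\log q)$ is bounded. So $\LL\log a$ has no poles, and it is constant by (F2). Then $\log|a|$ has constant Laplacian on the compact orbifold $\cO$, and $a$ is constant.

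Since $\LL$ is locally finite on $\C[x]$ and $\ker\Tr$ has finite dimension, every $q\in\cR$ lies in a finite-dimensional $D$-invariant subspace of $\cK$.

{\it Step 4: the curve.}
Consider \eqref{indicial} at a point other than $c$, and suppose that $r\ge1$. The ring $\cR$ contains elements of every order $m\ge0$ at this point. By Step 3, each progression $m,m-r,m-2r,\dots$ must contain a root of $p$. So $r\le2$. If $r=2$, the roots are $0$ and an odd integer $1-\kappa\le1$. Thus, at every point other than $c$, either $D$ has holomorphic coefficients, or
\begin{equation}\label{bad}
 D=\alpha(\zeta)\big(\partial_\zeta^2+(\kappa/\zeta+O(1))\partial_\zeta\big),\qquad \alpha(0)\ne0,\quad\kappa\in\{2,4,\dots\}.
\end{equation}

The symbol of $D$ is therefore a holomorphic section of the square of the tangent bundle of $C$, vanishing at least twice at $c$. Hence $C$ is rational, $\cR=\C[z]$ for a suitable $z$, and $z'(t)^2$ is a polynomial in $z$ of degree $\le2$. The function $z(t)$ is even, bounded and non-constant on $\R$. After an affine change of $z$ and a rescaling of the metric, $z=\cos t$.

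If $t_0<\infty$, the smoothness of $z\circ t$ gives $\sin t_0=0$. In all cases $z\circ t$ takes every value in $[-1,1]$, so $\beta=Dz$ has no pole there. From $\beta=-\cos t-h\sin t$ we see that either $t_0=\pi$, or $t_0=\infty$; in the latter case put $k=0$. Since $\beta=O(z)$ at infinity,
\[
 D=(1-z^2)\Big(\partial_z^2+\Big(\frac{1/2}{z-1}+\frac{(k+1)/2}{z+1}+\sum_j\frac{\kappa_j}{z-z_j}\Big)\partial_z\Big),
\]
where the $z_j\notin[-1,1]$ are the points of type \eqref{bad}.

{\it Step 5: there are no points $z_j$.}
Otherwise, subtract from $Dz$ its polynomial part. The result generates a non-zero finite-dimensional $D$-invariant space of functions vanishing at $z=\infty$. Take an eigenfunction $\eta$ in it, with $D\eta=-\lambda\eta$. Its poles are at points $z_j$ and have order $\kappa_j-1$. So its order of vanishing $m$ at infinity satisfies $1\le m<\sum\kappa_j$. Comparing leading terms gives
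\[
 \lambda=m\Big(m-\frac k2-\sum\kappa_j\Big)<0 .
\]
This is impossible, as one sees by integrating $\bar\eta\,D\eta$ by parts against $\vartheta\,dt$ on $[0,\pi]$. Hence $h=-\frac k2\tan\frac t2$.
\end{proof}

\subsection{A finite cover}

We call a reflection $s$ \emph{flat} if $h=0$, and then put $K=0$ and $u_s=t_s$. Otherwise we call it \emph{spherical} and put $u_s=\sin(\sqrt K\,t_s)/\sqrt K$. The function $u_s$ is analytic on $M$, and
\begin{equation}\label{u}
 \Gamma(u_s,u_s)=1-Ku_s^2,\qquad \LL u_s=-\lambda_su_s,\qquad\lambda_s=(k+1)K .
\end{equation}
Distinct reflections $s,s'$ commute if and only if $u_{s'}\circ s=u_{s'}$.

There are finitely many conjugacy classes of reflections, hence finitely many forms $\pm du_s$. Let $W^0$ be the normal subgroup of finite index which fixes all of them. It meets the point stabilizers trivially, so $M'=M/W^0$ is a compact manifold. The spherical $u_s$ descend to $M'$. Such a $u_s$ is a Dirichlet ground state of the connected set $\{u_s>0\}$. So an $s$-odd eigenfunction on $M'$ with eigenvalue $\le\lambda_s$ is a multiple of $u_s$.

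\begin{lemma}\label{linear}
If $s$ and $s'$ do not commute, then $u_{s'}\circ s=u_{s'}-c\,u_s$ with a constant $c\ne0$, and $s,s'$ have the same $K$ and $k$.
\end{lemma}

\begin{proof}
Write $u=u_s$, $v=u_{s'}$ and $\eta=v-v\circ s\neq0$.

Suppose that $s'$ is flat. Then $\eta$ is harmonic and vanishes on $F_s$, and $W^0$ changes it by constants. If $s$ were spherical, $W^0$ would preserve $F_s$. Then $\eta$ would descend to $M'$ and vanish. So $s$ is flat. The group $W^0$ acts on $u$ by a discrete group of translations, and the kernel of this action fixes $\eta$. Hence some $\eta-cu$ descends to $M'$, and it vanishes.

Suppose now that both are spherical, with $\lambda_{s'}\le\lambda_s$. Then $\eta=cu$ by the remark above. So $\lambda_s=\lambda_{s'}$, and likewise $u-u\circ s'=c'v$. Applying \eqref{u} to $v-cu$ and to $u-c'v$ gives
\[
 \Gamma(u,v)=\tfrac c2-K'uv+\tfrac c2(K'-K)u^2=\tfrac{c'}2-Kuv+\tfrac{c'}2(K-K')v^2 .
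\]
Suppose that $K\ne K'$. Then $cu^2-2uv+c'v^2$ is constant, so $u$ and $v$ have locally the same level sets, and $t_{s'}=\pm t_s+a$. Both functions have symmetric bounded ranges, so $a=0$ and $s=s'$, which is false. Hence $K=K'$, and then $k=k'$.
\end{proof}

Split the reflections into the classes of the equivalence relation generated by non-commutation. Let $W_i$ be the groups generated by these classes, and $V_i$ the span of the corresponding forms $du_s$. By Lemma~\ref{linear}, $W_i$ acts on $V_i$ as a finite irreducible reflection group $W_i'$, with roots $du_s$. It acts trivially on the other $V_j$. So $W'=W/W^0$ is the product of the $W_i'$.

The squares of the roots span $\operatorname{Sym}^2V_i$. Indeed, their span is invariant and contains the products of adjacent simple roots, and one obtains the other products by reflecting along the Coxeter graph. Polarizing \eqref{u}, we see that $\Gamma(u,v)+Kuv$ is constant for all $u,v$ in the span of the $u_s$ of one class.

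For a spherical class, let $B_i$ be the algebra generated by the $u_s$, and put $P_i=\prod u_s$. Then $\LL$ acts on polynomials in the $u_s$ without raising their degree. As $P_i$ is the anti-invariant of least degree, it is an eigenfunction.

For a flat class, the $u_s$ define a Riemannian submersion with harmonic coordinates from $M$ onto a Euclidean space. There $W$ acts cocompactly, as an irreducible affine Weyl group. Let $B_i$ be the algebra of trigonometric polynomials for its translation lattice, and let $P_i$ be the Weyl denominator.

In both cases $B_i$ consists of finite sums of eigenfunctions on $M'$, so $B_i^W\subset\C[x]$. The eigenfunction $P_i$ has simple zeros exactly along the mirrors of $W_i$. Let $\cA$ be the integral closure of $\C[x]$ in the field generated by $x$ and all the $B_i$. Its elements are analytic on $M'$.

\begin{proposition}\label{cover}
Up to a constant, $\Delta=\prod P_i^2$. The algebra $\cA$ is stable under $\LL$. The prime divisors of $\operatorname{Spec}\cA$ over $\{\Delta=0\}$ are the Zariski closures of the mirrors.
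\end{proposition}

\begin{proof}
Let $Q_i$ be the product of the $\Delta_k$ which vanish on some mirror of $W_i$. It divides the polynomial $P_i^2$. So it has an analytic square root $\phi_i$ on $M$, with the same simple zeros as $P_i$. The rational function $\LL\phi_i/\phi_i$ has no poles by (F1), and is constant by (F2). Now $\phi_i/P_i$ is an invariant function of constant sign. The eigenfunctions $\phi_i$ and $P_i$ are thus not orthogonal on $M'$, and have the same eigenvalue. Hence $\Div\big(P_i^2\nabla(\phi_i/P_i)\big)=0$, and $\phi_i/P_i$ is constant. This proves the first statement.

The fraction field of $\cA$ is Galois over $\C(x)$. Its group embeds in $\prod W_i'$ and contains $W'$, so it is $W'$. In the complexified space or torus on which $W_i'$ acts, a point with non-trivial stabilizer lies in $\{P_i=0\}$. So the cover is unramified outside $\{\Delta=0\}$.

Over a neighbourhood of a smooth real boundary point, the cover coincides with the complexification of $M'$, that is, with $|W'|/2$ folds. Every component of $\{\Delta=0\}$ contains such a point. This proves the last statement, and shows that all the ramification indices are $2$. By (F1), $\LL f$ has no poles in codimension one for $f\in\cA$. So $\LL f\in\cA$.
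\end{proof}

By (F2), $\LL$ preserves the finite-dimensional spaces $\cA_n$ of the elements of degree $\le n$.

\subsection{The splitting}

\begin{proposition}\label{hess}
If $s$ is flat, $\nabla u_s$ is parallel. If $s$ is spherical, then $\Hess u_s=-Ku_s\Pi_s$, where $\Pi_s$ is the orthogonal projection onto an analytic distribution $\cV_s$ of rank $k+1$ containing $\nabla u_s$. This distribution is tangent to a Riemannian foliation whose leaves are totally geodesic and have constant curvature $K$.
\end{proposition}

\begin{proof}
Let $G(t)$ be the cometric of $g_t$, so that $L_t=\Div(G(t)\,d\,\cdot)$ on the compact image of $F_s$ in $M'$.

{\it Flat case.}
Some $e^{i\omega t}$ is a unit of $\cA$, so $\partial_t=\nabla t$ preserves each $\cA_n$. This field is divergence free, hence skew-symmetric and diagonalizable. Thus $\cA$ is spanned by elements $e^{i\nu t}f(y)$, and generated by finitely many of them. Applying $\Gamma$ to the generators shows that $G(t)=\sum e^{i\mu t}G_\mu$ is a finite sum. As $G$ is real and even, $G_\mu=G_{-\mu}$ is real.

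For $\mu>0$, the component $e^{i\mu t}\Div(G_\mu\,d\,\cdot)$ of $\LL$ preserves $\cA_n$ and raises frequencies. So the symmetric operator $\Div(G_\mu\,d\,\cdot)$ is nilpotent on each of the functions $f(y)$, and hence kills it. It also kills their products, so $G_\mu=0$. Thus $G$ is independent of $t$, and $\nabla t$ is parallel.

{\it Spherical case.}
Normalize $K=1$, so that $u=u_s=\sin t$. By Proposition~\ref{cover}, the divisor of $u$ is the closure of $F_s$, with multiplicity one. So $u$ divides the $s$-odd elements of $\cA$. Therefore $\nabla\log u=\cot t\,\partial_t$ preserves the $s$-even part of $\cA_n$.

An even element is thus a finite sum of terms $\cos^\nu t\,(\log\cos t)^jf(y)$. Analyticity along the geodesics at $t=\pi/2$ makes it a polynomial in $\cos t$. Hence $G(t)=\sum G_\mu\cos^\mu t$ is a Laurent polynomial. Since $D$ does not raise the degree in $\cos t$, the nilpotency argument above gives $G_\mu=0$ for $\mu>0$.

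Fix $y$ and put $r=\pi/2-t$. We can choose a basis of the Jacobi fields $dX_t(\cdot)$ with
\[
 J_a=re_a+O(r^3)\quad(a\le k),\qquad J_b=e_b+re'_b+O(r^2)\quad(b>k),
\]
where the $e_a,e_b$ are parallel and orthonormal, and $e'_b\perp e_a$. Inverting their Gram matrix gives
\[
 G(t)=\begin{pmatrix}r^{-2}I+O(1)&O(r)\\O(r)&I+O(r)\end{pmatrix}.
\]
As $\cos t=\sin r$, it follows that $G(t)=\operatorname{diag}(\cos^{-2}t\,I+A,\ I)$, with $A$ symmetric and independent of $t$. But $\vartheta=\cos^kt$, so $\det G$ is proportional to $\cos^{-2k}t$. Thus $A$ is nilpotent, and $A=0$.

The metric therefore has the form
\begin{equation}\label{metric}
 dt^2+\cos^2t\;g'+g'',
\end{equation}
where $g'$ and $g''$ do not depend on $t$, and live on $\ker dX_{\pi/2}$ and on its orthogonal complement $\cH$. This gives the formula for $\Hess u$, with $\cV_s=\cH^\perp$. That formula shows that $\Pi_s$ is analytic also where $|u|=1$.

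On $\{u>0\}$, the distribution $\cV_s$ is tangent to the fibres of the projection onto $N=\{u=1\}$. By \eqref{metric}, this projection is a Riemannian submersion whose fibres are round hemispheres. Identify them with the unit balls of the normal bundle of $N$, using $\cos t$ as the radius. Then $\cH$ is smooth at the zero section and invariant under homotheties, so it is a linear connection. It is tangent to the spheres, so its parallel transport is an isometry of the hemispheres. Hence the fibres are totally geodesic. The rest of $M$ is covered by symmetry and continuity.
\end{proof}

\begin{lemma}\label{orth}
For spherical $s$ and $s'$, the distributions $\cV_s$ and $\cV_{s'}$ are equal or orthogonal.
\end{lemma}

\begin{proof}
Write $u=u_s$, $v=u_{s'}$, $\Pi=\Pi_s$ and $\Pi'=\Pi_{s'}$. If $s$ and $s'$ do not commute, Lemma~\ref{linear} gives $(v-cu)\Pi''=v\Pi'-cu\Pi$, where $\Pi''=\Pi_{ss's}$. Taking the trace of the square gives $\operatorname{tr}\Pi\Pi'=k+1$. So $\Pi=\Pi'$.

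If they are distinct and commute, then $\Gamma(u,v)\in\cA$ is odd under both, hence divisible by $uv$. By (F2), $\Gamma(u,v)=-c\,uv$ with $c$ constant. Differentiating this identity along $\nabla v$ and using \eqref{u}, we find
\[
 K\,|\Pi\nabla v|^2=c\,(1-cv^2).
\]
At a maximum of $v$ this gives $c\in\{0,K'\}$. Symmetrically, $c\in\{0,K\}$.

If $c=0$, then $v$ is constant on the totally geodesic leaves of $\cV_s$. So $\Hess v$ vanishes on $\cV_s$, and $\cV_s\perp\cV_{s'}$.

If $c=K=K'$, then $\nabla v\in\cV_s$. A hemisphere of $\cV_{s'}$ is the union of the gradient lines of $v$ which end at its pole, so it lies in one leaf of $\cV_s$. Hence $\cV_{s'}\subset\cV_s$, and by symmetry they are equal.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $Y$ be the parallel field of a flat reflection, and let $s$ be spherical. Then $Yu_s$ is an $s$-odd eigenfunction with eigenvalue $\lambda_s$, and it is orthogonal to $u_s$ on $M'$. So it vanishes. By de Rham's theorem, the parallel fields split off a Euclidean factor of $M$, on which the spherical $u_s$ do not depend.

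The distinct distributions $\cV_s$ span the tangent bundle of the remaining factor. Indeed, over $x_0$, a vector orthogonal to all of them and to the Euclidean factor lies in the kernel of $\Hess\log\prod P_i^2$. This kernel is zero by Lemma~\ref{centre} and Proposition~\ref{cover}.

If $\cV_s\perp\cV_{s'}$, then $[\nabla u_s,\nabla u_{s'}]=0$. So the flow of $\nabla u_{s'}$ permutes the stable manifolds of $\nabla u_s$, and preserves $\cV_s$. This flow thus preserves all our distributions. By \eqref{metric}, it contracts $\cV_{s'}$ to zero on a dense set, and it is isometric on $\cV_{s'}^\perp$. Take sections $Y'$ of $\cV_{s'}$ and $Y''$ of $\cV_{s''}$, where $\cV_s,\cV_{s'},\cV_{s''}$ are distinct. The expression $\Pi_s[Y',Y'']$ is a bounded tensor invariant under this flow, so it vanishes.

Hence $\cV_s^\perp$ is integrable. Being the horizontal distribution of a Riemannian foliation, it is totally geodesic. So $\cV_s$ is parallel. By de Rham's theorem and Proposition~\ref{hess}, $M$ is the product of a Euclidean space and of round spheres.

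Each reflection $s$ is the map $(t,y)\mapsto(-t,y)$, so it acts on a single factor, and each sphere carries a reflection. Since $W$ is generated by reflections and is cocompact, it has the required form. Finally, $\R[x]$ is the span of the eigenfunctions on $\cO=M/W$. So $(\Omega,g)$ is a Coxeter model.
\end{proof}

\section{Irreducible boundaries of maximal degree}\label{usual}

We now take the usual degree and work up to affine transformations.

\begin{theorem}\label{irred}
Let $d\ge2$. Up to affine transformations, the bounded domains in $\R^d$ which admit a solution of the DOP problem, and whose boundary is irreducible of degree $2d$, are the following:
\begin{enumerate}
\item[(a)] the set where $T^{d+2}-T^d+x_1T^{d-1}+\dots+x_d$ has $d+2$ distinct real roots (type $A_{d+1}$);
\item[(b)] the set of the characteristic polynomials of the matrices in $SU(d+1)$ with distinct eigenvalues (type $\tilde A_d$);
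\item[(c)] for $d=3$, the set where $T^4-T^3+x_1T^2-x_2T+x_3^2$ has four distinct non-negative roots (type $D_4$).
\end{enumerate}
\end{theorem}

For $d=2$, (a) is the swallow tail and (b) is the deltoid. All these domains are known solutions; see \cite[\S6]{O2}. We prove that there are no others.

\begin{proof}
By Corollary~\ref{maxdeg} we have a Coxeter model. Non-conjugate mirrors give different components of the boundary, so all the reflections are conjugate. Thus either $M=\R^d$ and $W$ is an irreducible affine Weyl group of simply laced type, or $M$ is the unit sphere of $V_0\oplus V_1$, where $W$ is trivial on $V_0$ and irreducible on $V_1$.

Choose a divisor at infinity of the complexified torus or sphere. The order of growth along it extends the degree to a function $\mu$, the opposite of a valuation. We use three facts.
\begin{itemize}
\item On non-constant invariants, $\mu$ takes positive integer values. The value is $1$ exactly on the affine functions of $x$.
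\item By (F2), $\mu(\Gamma(f,f))\le2\mu(f)$.
\item The monodromy around infinity is an element $\gamma$ of the Galois group, and it multiplies the leading term of any $f$ by $e^{2\pi i\mu(f)}$.
\end{itemize}

{\it The flat case.}
On characters we have $\mu(e^\lambda)=\langle\lambda,\nu\rangle$, and we choose the positive roots so that $\nu$ is dominant. The second fact gives $\mu(1-e^{-\alpha})=0$ for each positive root $\alpha$. Applying $\mu$ to the Weyl denominator, we get $d=\sum\langle\omega_j,\nu\rangle$. Each term is at least the degree of the orbit sum of $\omega_j$, hence at least $1$. So all these orbit sums are affine in $x$, and $\nu$ is the sum of the simple coroots. This sum is dominant only if the Dynkin diagram has no branch point. We obtain (b).

{\it The spherical case: a count of roots.}
A non-zero real linear form $\ell$ satisfies $\Gamma(\ell,\ell)=|\ell|^2-\ell^2$, so $\mu(\ell)\ge0$. If $\mu(\ell)=0$, then $\mu(\ell-\gamma\ell)<0$, so $\gamma\ell=\ell$.

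Let $q$ be the least degree of an invariant which is not constant on the sphere. Choose the $x_j$ to be spherical harmonics, of degrees $n_j\ge q$. Modulo lower degrees, the derivation $S$ acts on the invariants of degree $n$ as $n$ times a fixed non-zero constant. It also preserves the affine functions of $x$. Counting its eigenvalues in these two ways shows that the monomials $x^a$ with $\sum a_jn_j\le n$ form a basis of the invariants of degree $\le n$. These invariants therefore have $\mu\le n/q$. Considering the polynomial whose roots are the $W$-translates of a linear form, we see that $\mu\le1/q$ on linear forms. Equality is attained, since an invariant of degree $q$ has $\mu\geq1$.

So the position vector $v$ has a leading coefficient $e\ne0$ of order $1/q$. It is isotropic, and it is an eigenvector of $\gamma$ for a primitive $q$-th root of unity. The roots vanishing at $e$ form a parabolic subsystem; let $c$ be its corank in $V_1$. Let $m$ be the number of the other positive roots. Since $\Delta$ is proportional to $\prod_{\alpha>0}\alpha^2$,
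\begin{equation}\label{count}
 \frac mq+\sum_{\alpha>0,\ \alpha(e)=0}\mu(\alpha)=d,\qquad\text{and so}\quad m\le qd .
\end{equation}

{\it The case $V_0=0$.}
The real and imaginary parts of $e$ are independent, so $c\ge2$. For $H_3$, $H_4$, $E_7$, $E_8$ this gives $m\ge14,\,55,\,43,\,84$, whereas $qd=12,\,36,\,36,\,56$. For $E_6$ we have $q=5$ and $m\le25$, so the subsystem is $D_4$. Then $\gamma$ has order $5$ on the rational plane orthogonal to it, which is impossible.

For $A_{n-1}$, with $n=d+2$, we have $q=3$. The non-zero coordinates of $e$ fall into $p$ orbits of the cube roots of unity, so $m\ge3p^2+3p(n-3p)$. Now \eqref{count} gives $(p-1)(n-2p-2)\le0$. Hence $p=1$, or $p=2$ and $n=6$, and in both cases $m=qd$. The roots vanishing at $e$ then have $\mu=0$, and they are fixed by $\gamma$. This excludes $p=2$, where $\gamma$ permutes three such roots. For $p=1$, $\gamma$ is a $3$-cycle. The other coordinates are fixed by $\gamma$, so their $\mu$ is an integer, which must be $0$. All the elementary symmetric functions thus have $\mu\le1$, and we obtain (a).

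For $D_n$, with $n=d+1\ge4$, we have $q=4$. If $n=4$, the basic invariants have degree $\le6$, hence $\mu\le1$, and we obtain (c). Let $n\ge5$. The squares of the non-zero coordinates of $e$ fall into $p$ opposite pairs, so $m\ge p(4n-5p-1)$. This exceeds $4(n-1)$ for $p\ge2$. So only $e_1$ and $e_2$, say, are non-zero. Then $m=4n-6$, and the sum in \eqref{count} equals $1/2$.

Put $a_i=\mu(v_i)$. The invariant $v_1\cdots v_n$ has $\mu\geq1$, so $\sum_{i\ge3}a_i\ge1/2$. Hence
\[
 \frac12\ge\sum_{3\le i<j}\max(a_i,a_j)\ge\frac{n-3}2\sum_{i\ge3}a_i\ge\frac{n-3}4 .
\]
So $n=5$ and equality holds everywhere. Then $a_3=a_4=a_5=1/6$, and $v_3^2,v_4^2,v_5^2$ have the same leading term. The third elementary symmetric function of the $v_i^2$ has $\mu=4/3$, which is not an integer.

{\it The case $V_0\ne0$.}
Now $q=1$. Let $n=\dim V_1$ and $n_0=\dim V_0$, so that $d=n+n_0-1$. The orthonormal coordinates $y$ of $V_0$ are independent affine functions of $x$.

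Since $\deg\Delta=2d$, the metric $\sum dv_i^2$ is bounded in the logarithmic frame of (F2). The tangent spaces to the cone swept out by $e$, as we move along the divisor, are therefore isotropic. They project onto $V_0\otimes\C$, and lie in a non-degenerate space of dimension $n_0+c$. So $c\ge n_0$. Every path in the Coxeter graph is the support of a positive root, whence
\[
 n+(n-1)+\dots+(n-c+1)\le m\le d\le n+c-1 .
\]
This leaves two possibilities. Either $c=n_0=1$ and $m=n\geq2$; then $W=A_n$, and the $V_1$-component of $e$ is conjugate to a multiple of $\omega_1$. Or $c=n_0=n=2$ and $W=A_2$.

Let $I_2=1-\sum y_a^2$ and $I_3$ be the quadratic and cubic invariants on $V_1$. By the description of the invariants of degree $\le3$ given above, some function $f=I_3-P(y)$, with $P$ a real cubic form, is affine in $x$. In the first case $I_3(e)^2=\kappa I_2(e)^3$ with $\kappa>0$. This gives $P^2=-\kappa(\sum y_a^2)^3$, which is absurd. In the second case
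\[
 \Gamma(f,f)+9f^2=\kappa I_2^2+\sum_a(\partial_aP)^2,\qquad\kappa>0 .
\]
The left side has degree at most $2$ in $x$, and the right side has degree $4$. So the case $V_0\neq0$ does not occur.
\end{proof}

\end{document}
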